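\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\it Proof.-} }{\ $\Box$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\f}[1]{{\mathfrak{#1}}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\slr}{{\mathfrak{sl}}(2,\R)}
\newcommand{\slc}{{\mathfrak{sl}}(2,\C)}

\begin{document}
\title{Contractions: unitary representations\\ for general Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which irreducible unitary representations of a contracted Lie group
are limits of irreducible unitary representations of the original group,
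for any connected Lie group and any contraction family $U(\lambda)$. The
limits of tempered representations are exactly the tempered representations
obeying one quantization rule, the period condition. This settles the
question whenever the contracted group is amenable. In the non-tempered
case there is a second obstruction, which comes from a uniform version of
the Mautner phenomenon. We determine all simply connected groups for which
the period condition is always sufficient. The non-compact simple ones have
Lie algebra $\slr$ or $\slc$. Every irreducible unitary representation of
the Poincar\'e group comes from the de Sitter group, while the anti-de
Sitter group misses exactly one interval of complementary series.
\end{abstract}

\section{Introduction}

Let $G$ be a connected Lie group with Lie algebra $\f g=(V,\mu)$ and let
$U(\lambda)$, $\lambda\ne0$, be invertible linear maps of $V$. If the
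brackets
\begin{equation}
\mu_\lambda(X,Y)=U(\lambda)^{-1}\mu(U(\lambda)X,U(\lambda)Y)
\end{equation}
converge as $\lambda\to0$, the limit $\f g_0=(V,\mu_0)$ is a
{\it contraction} of $\f g$. For $U(\lambda)=\lambda I+N$ the existence of
the limit was characterized by Saletan \cite{Sa}. Cari\~nena, Grabowski and
Marmo \cite{CGM} expressed the criterion through the Nijenhuis torsion of
$N$ and extended it to general products.

Since the work of \.In\"on\"u and Wigner \cite{IW}, a main purpose of the
procedure has been to pass from quantum systems with symmetry $G$ to
systems with the contracted symmetry $G_0$. One therefore wants to know
{\it which irreducible unitary representations of $G_0$ are limits of
irreducible unitary representations of $G$.}

This has mostly been studied one contraction at a time. Mickelsson and
Niederle \cite{MN} obtained the massive representations of the Poincar\'e
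group. Cartan motion groups were treated in \cite{DR,Af}, the Heisenberg
group in \cite{Ri}, and three-dimensional algebras in \cite{SBBM}. For
recent work on the anti-de Sitter group see \cite{Ng}.

The closest general result we know is in Landsman and Ramazan \cite{LR}.
In a Hausdorff family of groupoids the reduced $C^*$-norm is lower
semicontinuous and the full norm is upper semicontinuous, so both are
continuous at amenable fibres. This lifts tempered representations once a
Hausdorff family of groups is given. However, the simply connected groups
of a family of brackets need not form a Hausdorff family \cite{DL}, and
non-tempered representations are not reached in this way.

Here we treat arbitrary $G$ and $U(\lambda)$. Section 2 contains the general
scheme and the description of all limits of tempered representations
(Theorem 1). Examples follow in Section 3.

In Section 4 we prove that vectors which are almost invariant under a
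semisimple subgroup without compact factors are almost invariant under its
normal closure (Theorem 3). Property (T) is not assumed. In Section 5 this
yields a second selection rule, which decides in particular the case of
finite-dimensional unitary representations (Theorem 4).

Section 6 classifies the simply connected groups for which the rule of
Section 2 is the only obstruction (Theorem 5). The flat limits of the two
de Sitter groups are determined in Section 7 (Theorem 6).

\section{Contractions of tempered representations}

It is convenient to allow non-isomorphic groups. Let $\lambda$ run over a
set of non-zero reals accumulating at $0$, and let $G_\lambda$ be connected
Lie groups with Lie algebras $(V,\mu_\lambda)$, where $\mu_\lambda\to\mu_0$.
By $G_0$ we always mean the {\it simply connected} group of $\f g_0$. For a
contraction of $G$ we have $G_\lambda=G$ and
$\exp_\lambda X=\exp(U(\lambda)X)$.

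Fix a Euclidean norm on $V$. For a {\it word} $w=(X_1,\dots,X_m)$ with
letters in $V$ put
$$e_\lambda(w)=\exp_\lambda X_1\cdots\exp_\lambda X_m .$$
A set of words is {\it bounded} if the lengths and the letters are bounded.

Representations of groups are unitary and strongly continuous. We write
$\prec$ for weak containment and use its elementary properties
\cite[App.~F, G]{BHV}. A representation is {\it tempered} if it is weakly
contained in the regular one. All representations of an amenable group are
tempered, and a connected Lie group is amenable if and only if its Lie
algebra contains no copy of $\slr$. We also need three classical facts.

\begin{itemize}
\item[(A)] Every central element of a connected Lie group is an exponential
\cite[Ch.~XVI]{Ho}.

\item[(B)] If $\f s\subset\f g_0$ is semisimple, then for small $\lambda$
there are homomorphisms $\phi_\lambda:\f s\to(V,\mu_\lambda)$ converging to
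the inclusion \cite{PR}. If homomorphisms $\psi_k:\f s\to\f g$ converge to
$\psi$, then $\psi_k=\Ad(g_k)\psi$ for large $k$, with $g_k\to e$ \cite{NR}.

\item[(C)] Let a representation of a Lie group $L$ be covariant for a
compact metric $L$-space, or consider the action of $L$ on the dual of a
closed normal subgroup of type I. If the orbit space is countably
separated, the representation is a direct integral of representations
induced from stabilizers \cite{Ma}. So it is tempered if almost all
stabilizers are amenable.
\end{itemize}
Note also that temperedness can be tested on a closed normal subgroup $L$
with abelian quotient, since then $\pi\prec\Ind_L(\pi|_L)$.

\begin{definition}
An irreducible representation $\pi_0$ of $G_0$ is a {\sl contraction} of
representations $\pi_\lambda$ of $G_\lambda$ if for every unit vector $v$
there are unit vectors $v_\lambda$ such that
\begin{equation}\label{conv}
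\langle\pi_\lambda(e_\lambda(w))v_\lambda,v_\lambda\rangle\longrightarrow
\langle\pi_0(e_0(w))v,v\rangle
\end{equation}
uniformly on bounded sets of words. We say that $\pi_0$ {\sl lifts} if it
is a contraction of irreducible representations.
\end{definition}
It is enough to check (\ref{conv}) for one $v$, because the translates of
$v$ span a dense subspace. As in \cite{MN}, one family may have several
contractions.

\begin{definition}
A vector $X\in V$ is a {\sl limit period} if $X=\lim X_k$, where
$\exp_{\lambda_k}X_k=e$ and $\lambda_k\to0$. A representation $\pi_0$
satisfies the {\sl period condition} if $\pi_0(\exp_0X)=1$ for every limit
period $X$.
\end{definition}
By (\ref{conv}), every contraction satisfies the period condition.

To construct limits, fix a sequence $\lambda_k\to0$ and a free ultrafilter
$\omega$, and write $k$ for the index $\lambda_k$. By the
Campbell--Hausdorff formula there is $r_0>0$ such that
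$\exp_kX\exp_kY=\exp_kC_k(X,Y)$ for $|X|,|Y|\le r_0$, where $C_k\to C_0$
with all derivatives and
\begin{equation}\label{bch}
|C_k(X,Y)-X|\le2|Y|,\qquad |C_k(-Y,X)|\le2|X-Y| .
\end{equation}
Let ${\cal B}$ be the group of sequences $(e_k(w_k))$ with $\{w_k\}$
bounded. Let ${\cal N}\subset{\cal B}$ consist of the sequences which equal
$\exp_kY_k$ for $\omega$-almost all $k$, with $\lim_\omega Y_k=0$. This is
a normal subgroup, because the operators $\Ad(e_k(w_k))$ are bounded.

If $X_k$ is bounded and $\lim_\omega X_k=X$, then $(\exp_kX_k)$ and
$(\exp_kX)$ agree modulo $\cal N$. This follows from (\ref{bch}) for small
$X_k$, and in general by taking powers. Hence $\exp_0X\mapsto(\exp_kX)$ is
a local homomorphism. Since $G_0$ is simply connected, it extends to a
homomorphism
$$\theta:G_0\to{\cal B}/{\cal N},\qquad
\theta\bigl(e_0(\lim\nolimits_\omega w_k)\bigr)=(e_k(w_k))\,{\cal N}.$$
Put $\Gamma=\ker\theta$.

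\begin{lemma}
The group $\Gamma$ is central, and each of its elements is the exponential
of a limit period.
\end{lemma}
\begin{pf}
If $(g_k)$ represents $\theta(g)$, then $\Ad(g)=\lim_\omega\Ad(g_k)$. So
$g\in\Gamma$ is central, and $g=\exp_0X$ by (A). We have
$\exp_kX=\exp_kY_k$ with $\lim_\omega Y_k=0$. Conjugation by $\exp_ktX$
gives $\exp_k(e^{t\ad X}Y_k)=\exp_kY_k$. Since $\exp_k$ is an immersion at
small $Y_k$, we get $\mu_k(X,Y_k)=0$. Thus $\exp_k(X-Y_k)=e$ for
$\omega$-almost all $k$.
\end{pf}

Let $\pi_k$ be representations of $G_k$. In the ultraproduct of their
Hilbert spaces consider the closed subspace $\Hi_c$ of vectors $u=(u_k)$
with
\begin{equation}\label{equi}
\lim_{\eta\to0}\ \lim\nolimits_\omega\ \sup_{|Y|\le\eta}
\|\pi_k(\exp_kY)u_k-u_k\|=0 .
\end{equation}
It is $\cal B$-invariant and $\cal N$ acts on it trivially. Through
$\theta$ we obtain a continuous representation $\pi_\omega$ of $G_0$ on
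$\Hi_c$, and
\begin{equation}\label{unif}
(\pi_k(e_k(w_k))u_k)=\pi_\omega\bigl(e_0(\lim\nolimits_\omega w_k)\bigr)u
\end{equation}
for every bounded sequence of words.

Call a representation of $G_0$ {\it attainable} if it is weakly contained
in the family of all such $\pi_\omega$. Tensor products of attainable
representations are attainable. Also, if $p_k:G_k\to G_k'$ are
homomorphisms into a second family, with differentials converging to that
of $p_0:G_0\to G_0'$, then $\sigma\circ p_0$ is attainable whenever
$\sigma$ is. Both statements are immediate from (\ref{equi}).

\begin{lemma}
A contraction of $\pi_\lambda$ is contained in every $\pi_\omega$ formed
from this family. Conversely, let $\pi_0$ be irreducible, and suppose that
every sequence $\lambda_k\to0$ has a subsequence along which $\pi_0$ is
attainable. Then $\pi_0$ lifts. If only tempered $\pi_k$ are needed, then
$\pi_0$ is a contraction of irreducible tempered representations.
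\end{lemma}
\begin{pf}
By (\ref{conv}) the vector $(v_k)$ lies in $\Hi_c$ and has the same matrix
coefficient as $v$. This proves the first statement.

For the converse, let $b$ be a smooth function on $V$ supported near $0$,
and put
\begin{equation}\label{smooth}
T_k=\int b(X)\,\pi_k(\exp_kX)\,dX .
\end{equation}
A change of variables gives $\|(\pi_k(\exp_kY)-1)T_k\|\le C|Y|$ for small
$Y$, uniformly in $k$. The finite sums
$f=\sum c_i\,\delta_{e_0(w_i)}*(\exp_0)_*(b\,dX)$ are dense in $L^1(G_0)$.
Define $f_k\in L^1(G_k)$ by the same formula. Both $(\pi_k(f_k))$ and its
adjoint map the whole ultraproduct into $\Hi_c$, so
\begin{equation}\label{norm}
\|\pi_\omega(f)\|=\lim\nolimits_\omega\|\pi_k(f_k)\| .
\end{equation}
The norm $\|\pi_k(f_k)\|$ is attained in some irreducible
$\pi_k'\prec\pi_k$. Hence $\pi_0$ is weakly contained in the family of the
$\pi'_\omega$ built from such irreducible representations.

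As $\pi_0$ is irreducible, $\langle\pi_0(\cdot)v,v\rangle$ is a locally
uniform limit of coefficients $\langle\pi'_\omega(\cdot)u,u\rangle$ of unit
vectors \cite[3.4.1, 13.5.2]{Di}. Fix $\varepsilon>0$ and a bounded set of
words. By (\ref{unif}), every sequence $\lambda_k\to0$ contains a term for
which the two sides of (\ref{conv}) can be made $\varepsilon$-close on this
set, with $\pi_\lambda$ irreducible. This is therefore possible for all
small $\lambda$, and a diagonal choice ends the proof.
\end{pf}

The next lemma is the lower semicontinuity of the reduced norm, in a form
which needs no family of Haar measures and allows $\Gamma$ to be
non-discrete.

\begin{lemma}
Let $\Pi$ be the representation $\pi_\omega$ built from the regular
representations of $G_k$. Then $\Pi$ weakly contains the regular
representation of $Q=G_0/\overline\Gamma$.
\end{lemma}
\begin{pf}
Let $|g|_k$ be the infimum of $\sum|X_i|$ over the words representing
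$g\in G_k$, and let $B_k(r)=\{|g|_k<r\}$. By (\ref{bch}), for small $r$,
$$\exp_k\{|X|<r\}\subset B_k(r)\subset\exp_k\{|X|<2r\},$$
and $B_k(2r)$ is covered by a bounded number of left translates of
$B_k(r/2)$. Put $h_k=\max(r-|\cdot|_k,0)$. Left translation by $\exp_kY$,
$|Y|\le r$, changes $h_k$ by at most $|Y|$, and only on $B_k(2r)$. Also
$h_k\ge r/2$ on $B_k(r/2)$. So the functions $h_k/\|h_k\|_2$ define a unit
vector $u_r\in\Hi_c$.

The coefficient $\varphi_r=\langle\Pi(\cdot)u_r,u_r\rangle$ is a continuous
non-negative function on $Q$. If $\varphi_r(g)\ne0$, then $\theta(g)$ is
represented by elements of $B_k(2r)$. Hence $\varphi_r$ is supported in the
image of $\exp_0\{|X|\le4r\}$. For $h\in C_c(Q)$ we get, as $r\to0$,
$$\frac{\|\Pi(h)u_r\|^2}{\int\varphi_r}
=\frac{\int(h^**h)\,\varphi_r}{\int\varphi_r}
\longrightarrow(h^**h)(e)=\|h\|_2^2 .$$
Applying this to $f*h$ and to $h$ gives $\|f*h\|_2\le\|\Pi(f)\|\,\|h\|_2$.
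\end{pf}

For the opposite semicontinuity we use the amenability of actions on flag
manifolds, an idea familiar from the theory of exact groups \cite{AD}. Let
$\cal F$ be the manifold of full flags in $V$. All our groups act on this
one space through $\Ad$.

\begin{lemma}
Let $L$ be a connected Lie group with Lie algebra on $V$. A representation
of $L$ which is covariant for a unital representation of $C({\cal F})$ is
tempered.
\end{lemma}
\begin{pf}
The derived algebra of a linear Lie algebra is algebraic, so $\Ad[L,L]$ is
the identity component of a real algebraic group. Its preimage
$L'\subset L$ is closed and normal with abelian quotient, and the orbits of
$L'$ on $\cal F$ are locally closed. The stabilizers are solvable, being
central extensions of groups of triangular matrices. Now apply (C).
\end{pf}

These lemmas lead to the first main result.

\begin{theorem}
An irreducible representation $\pi_0$ of $G_0$ is a contraction of
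irreducible tempered representations of $G_\lambda$ if and only if it is
tempered and satisfies the period condition.
\end{theorem}
\begin{pf}
Let $\pi_0$ be a contraction of tempered representations. Along a sequence
we can replace them in (\ref{conv}) by multiples $\pi_k$ of the regular
representations. Fix $x\in{\cal F}$, and let $a\in C({\cal F})$ act on
$L^2(G_k)$ as the multiplication $M_k(a)$ by $g\mapsto a(\Ad(g)x)$. Then
$$\pi_k(g)M_k(a)\pi_k(g)^{-1}=M_k(a\circ\Ad(g)^{-1}).$$
By uniform continuity of $a$, the operator $(M_k(a))$ preserves $\Hi_c$ and
is covariant for $\pi_\omega$. By Lemma 4, $\pi_0\subset\pi_\omega$ is
tempered. The period condition has already been noted.

Conversely, let $\pi_0$ be tempered and satisfy the period condition. Fix
$\lambda_k$ and $\omega$. By Lemma 1, $\pi_0$ is trivial on
$\overline\Gamma$. The preceding paragraph, applied to the constant family
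$G_0$, embeds $\pi_0$ in a representation covariant for $C({\cal F})$.
Since $\overline\Gamma$ acts trivially on $\cal F$, its fixed vectors form
a covariant representation of $Q$. So $\pi_0$ is tempered as a
representation of $Q$. Lemma 3 gives $\pi_0\prec\Pi$, and Lemma 2 applies.
\end{pf}

\begin{corollary}
If $G_0$ is amenable, an irreducible representation of $G_0$ lifts if and
only if it satisfies the period condition. By (B), this covers every
contraction of an amenable group, in particular of a compact or solvable
one.
\end{corollary}

\noindent{\bf Remark.} The proof shows that $\Pi$ is weakly equivalent to
the regular representation of $Q$. By (\ref{norm}), the reduced norms on
$G_k$ converge along $\omega$ to the reduced norm on $Q$, whether or not
$Q$ is amenable.

\section{Examples}

Let $\f h\subset\f g$ be a subalgebra, $H\subset G$ its analytic subgroup
with the Lie topology, and $\f q$ a complementary subspace. The
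\.In\"on\"u--Wigner contraction has $U(\lambda)=1$ on $\f h$ and
$U(\lambda)=\lambda$ on $\f q$. Then $G_0=\widetilde H\ltimes\f g/\f h$,
where $\widetilde H$ is the universal cover.

\begin{theorem}
For an \.In\"on\"u--Wigner contraction the following hold.

(a) The period condition means that $\pi_0$ descends to
$H\ltimes\f g/\f h$.

(b) An irreducible representation of $H$, extended trivially to the
translations, lifts if and only if it is weakly contained in the
restriction to $H$ of a representation of $G$.

(c) If $H$ is closed, $\Ind_H^{H\ltimes\f g/\f h}\sigma$ is attainable for
every representation $\sigma$ of $H$.
\end{theorem}
\begin{pf}
(a) By (A), the kernel $Z$ of $\widetilde H\to H$ consists of exponentials
of elements of $\f h$, and these are periods for all $\lambda$. Conversely,
if $X$ is a limit period, then $\exp_0X\in\Gamma$ for a suitable sequence.
Write $\exp_0X=h\exp_0Y$ with $h\in\widetilde H$, $Y\in\f q$. In $G$ we have
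$$h\exp(\lambda_kY)=\exp(U(\lambda_k)Y_k),\qquad\lim\nolimits_\omega Y_k=0 .$$
Passing to the limit gives $h\in Z$. Local injectivity of $\exp$ then gives
$Y=Y_k$, so $Y=0$.

(b) Necessity follows from (\ref{conv}) for words in $\f h$. For
sufficiency, the identity maps $G_k\to G$ have differentials $U(\lambda_k)$
converging to the projection onto $\f h$. So $\pi|_H$ is attainable for
every representation $\pi$ of $G$.

(c) This is a rescaling argument of the kind used in \cite{MN,DR}. Realize
$\Ind_H^G\sigma$ on half-densities and use the chart
$y\mapsto\exp(\lambda y)H$, $y\in\f q$. For bounded $w,y$ and small
$\lambda$, write
$$e_\lambda(w)^{-1}\exp(\lambda y)=\exp(\lambda y_\lambda)h_\lambda,
\qquad y_\lambda\in\f q,\quad h_\lambda\in H.$$
The left side is smooth in $(\lambda,w,y)$ and lies in $H$ for $\lambda=0$.
So $(y_\lambda,h_\lambda)$ is smooth also at $\lambda=0$. There it is the
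corresponding decomposition in $H\ltimes\f g/\f h$, as one checks on
letters from $\f h$ and from $\f q$. Hence the coefficient of any smooth
compactly supported function of $y$ converges as in (\ref{conv}).
\end{pf}

\noindent{\bf Example 1.} Under the contraction of $SU(2)$ to the Euclidean
group of the plane, an irreducible representation of the universal cover of
$E(2)$ lifts exactly when the rotation by $4\pi$ acts trivially.

\medskip\noindent{\bf Example 2.} Let $G$ be simply connected and let
$\f g_0$ be any nilpotent contraction of $\f g$. If periods $X_k$ converge,
the eigenvalues of $\ad X_k$ lie in $2\pi i\Z$ and tend to $0$. So
eventually $\ad X_k$ is nilpotent, hence zero, because $e^{\ad X_k}=1$. The
exponential map of $G$ is injective on the centre of $\f g$, so $X_k=0$.
Thus every irreducible representation of $G_0$ lifts.

\medskip\noindent{\bf Example 3.} The Galilei, Carroll and Newton--Hooke
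groups and their central extensions are amenable in every dimension.
Corollary 1 applies to all contractions leading to them.

\section{Behaviour of almost invariant vectors}

A vector fixed by a semisimple subgroup without compact factors is fixed by
its normal closure. This is the Mautner phenomenon. We need the same
statement for almost invariant vectors, with no control of their
smoothness. For simple groups it is known that a spectral gap persists on
restriction to a non-amenable closed subgroup \cite{Sh}. That gives almost
invariant vectors for the large group, whereas we need the given vectors to
be almost invariant.

\begin{theorem}
Let $G$ be a connected Lie group, $\f s\subset\f g$ a semisimple subalgebra
without compact factors, and $\f i$ the ideal generated by $\f s$. Let
$v_k$ be unit vectors in representations $\pi_k$ of $G$. If
$$\|\pi_k(\exp X)v_k-v_k\|\to0$$
for every $X\in\f s$, then this holds uniformly for $X$ in bounded subsets
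of $\f i$.
\end{theorem}
\begin{pf}
The ideal $\f i$ is a finite sum of ideals generated by copies of $\slr$ in
$\f s$. So we may assume $\f s=\slr$, with standard nilpotent generators
$E_\pm$. Put $a_\pm=\exp E_\pm$ and $\f m=[\f s,\f g]$. The centralizer of
$\f s$ is complementary to $\f m$ and normalizes it. Hence $\f m$ generates
$\f i$ as a Lie algebra. We may also assume $\f g=\f i$.

We shall use that (\ref{equi}) need only be checked for $Y$ in a subspace
generating $(V,\mu_0)$. Indeed, by Chow's theorem there are arbitrarily
small words of length $2\dim V$ in that subspace at which $e_0$ equals $e$
and is a submersion. In exponential coordinates $e_k\to e_0$ in $C^1$. So
the images of the nearby words under $e_k$ contain $\exp_k$ of a ball
independent of large $k$.

\smallskip\noindent{\it Step 1: localization.}
For a representation $\pi$, let $L\ge0$ be the operator of the closure of
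the form $\sum\|d\pi(Y_j)u\|^2$ on smooth vectors, where $Y_j$ is an
orthonormal basis of $\f m$. Put $D=\frac12\log(1+L)$. Then
\begin{equation}\label{lip}
\|\pi(\exp Y)u-u\|\le|Y|\,\|e^Du\|,\qquad Y\in\f m .
\end{equation}
Since $\Ad(a_\pm)$ preserves $\f m$, the forms of $1+L$ and
$\pi(a_\pm)(1+L)\pi(a_\pm)^{-1}$ are comparable, with constants independent
of $\pi$. The logarithm is operator monotone, so
$\pi(a_\pm)D\pi(a_\pm)^{-1}-D$ is bounded by a constant $c$ independent of
$\pi$. Duhamel's formula gives $\|[\pi(a_\pm),e^{itD}]\|\le c|t|$.

We now use a continuous form of the IMS localization known from
Schr\"odinger operators. Take a real $\chi\in C_c^\infty(-1,1)$ with
$\int\chi^2=1$, and for $W>0$ put
$$(\Phi v)(s)=W^{-1/2}\chi\bigl((D-s)/W\bigr)v,\qquad s\in\R .$$
The map $\Phi$ is an isometry into the vector-valued $L^2(\R)$. By the
Plancherel theorem in $s$ and the commutator bound,
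\begin{equation}\label{ims}
\|\pi(a_\pm)\Phi v-\Phi v\|\le\|\pi(a_\pm)v-v\|
+\frac{c\,\|\chi'\|_2}{W}\,\|v\| .
\end{equation}

\noindent{\it Step 2: an auxiliary contraction.}
Choose $\f s$-invariant subspaces $\f m_j$, with $\f m_1=\f m$, such that
$\f m_1\oplus\dots\oplus\f m_j$ is spanned by the brackets of length at most
$j$ in $\f m$. Let $U(r)=r^j$ on $\f m_j$. As $r\to0$ we get a graded
nilpotent algebra $\f g_0$, generated by $\f m_1$ and with abelianization
$\f m$. The maps $\Ad(a_\pm)$ commute with $U(r)$. They define an action of
the free group $\Lambda$ on two generators on $G_0$, commuting with the
dilations.

By \cite[Cor.~1.4]{CMS}, the pair $(\Lambda\ltimes G_0,G_0)$ has relative
property (T) provided that the image of $\Lambda$ has non-amenable closure
on every non-zero quotient $\Lambda$-module of the abelianization. This
holds here, since the image is that of $SL(2,\Z)$ in a non-trivial
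$\f s$-module. So there are $\varepsilon>0$ and a compact set in $G_0$ such
that a unit vector which is $\varepsilon$-invariant under this set and
under $a_\pm$ forces a non-zero $G_0$-fixed vector. The condition on the
compact set can always be met by composing the representation with a
dilation. Thus:

\smallskip\noindent$(*)$ {\sl In a representation of $\Lambda\ltimes G_0$,
every unit vector orthogonal to the $G_0$-fixed vectors is moved by more
than $\varepsilon$ by $a_+$ or by $a_-$.}

\smallskip\noindent{\it Step 3: no mass escapes to infinity.}
We claim that
\begin{equation}\label{tight}
\lim_{R\to\infty}\sup_k\|1_{[R,\infty)}(D_k)v_k\|=0 .
\end{equation}
Otherwise, along a subsequence, $\|1_{[R_k,\infty)}(D_k)v_k\|\ge\delta>0$
with $R_k\to\infty$. By (\ref{ims}) we can fix $W$ so that, for large $k$,
$$\sum_\pm\|\pi_k(a_\pm)\Phi v_k-\Phi v_k\|^2<\varepsilon^2\delta^2
\le\varepsilon^2\int_{R_k-W}^\infty\|(\Phi v_k)(s)\|^2ds .$$
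Normalizing a suitable value $(\Phi v_k)(s_k)$, with $s_k\to\infty$, we get
unit vectors $y_k$ which are $\varepsilon$-invariant under $a_\pm$ and have
$D_k$-spectrum in $[s_k-W,s_k+W]$.

Form $\pi_\omega$ for the contraction of Step 2 along $r_k=e^{-s_k}$. The
operators $(\pi_k(a_\pm))$ preserve $\Hi_c$ and extend $\pi_\omega$ to
$\Lambda\ltimes G_0$. By (\ref{lip}), the element $\exp(r_kY)$, $Y\in\f m$,
moves $y_k$ by at most $e^W|Y|$. So $y=(y_k)\in\Hi_c$.

Let $z=(z_k)\in\Hi_c$ be fixed by $G_0$. Take $T_k$ as in (\ref{smooth})
with $\int b=1$. The vectors $T_kz_k$ are smooth and also represent $z$.
For $Y\in\f m$, integration by parts gives
$$r_k\,d\pi_k(Y)T_kz_k=\int b_k(X)\,\pi_k(\exp_kX)z_k\,dX,$$
where the $b_k$ are uniformly bounded, vanish outside the support of $b$,
and have integral $0$. By (\ref{unif}) the right side tends to $0$ along
$\omega$. Therefore
$$|\langle y_k,T_kz_k\rangle|\le\|e^{-D_k}y_k\|\,\|e^{D_k}T_kz_k\|
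\le e^Wr_k\|e^{D_k}T_kz_k\|\longrightarrow0$$
along $\omega$. So $y$ is orthogonal to all fixed vectors, which
contradicts $(*)$.

\smallskip\noindent{\it Step 4: passage to the limit.}
Now use the constant family $G_k=G$ and any $\omega$. By (\ref{lip}) and
(\ref{tight}), $v=(v_k)$ lies in $\Hi_c$, and it is fixed by $\exp\f s$. By
the usual Mautner lemma, the Lie algebra of its stabilizer contains the
eigenvectors of $\ad[E_+,E_-]$ with non-zero eigenvalue. Being
$\f s$-invariant, it contains $\f m$, so it equals $\f g$. Since $\omega$
is arbitrary, (\ref{unif}) gives the uniform convergence.
\end{pf}

\section{A second selection rule}

In this section we assume, as in \cite{CGM}, that $N=\lim U(\lambda)$
exists. It is a homomorphism $\f g_0\to\f g$. Let $\f s$ be the sum of the
non-compact simple factors of a Levi subalgebra of $\f g_0$. Every
finite-dimensional unitary representation of $G_0$ is trivial on
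$\exp_0\f s$.

\begin{theorem}
Let $G$ be simply connected, and let $I\subset G$ be the analytic subgroup
of the ideal $\f i$ generated by $N(\f s)$. An irreducible representation
$\pi_0$ which is trivial on $\exp_0\f s$ lifts if and only if
\begin{equation}\label{second}
\pi_0(\exp_0X)=1\quad\text{whenever } X=\lim X_k,\ \
\exp(U(\lambda_k)X_k)\in I,\ \ \lambda_k\to0 .
\end{equation}
\end{theorem}
\begin{pf}
The subgroup $I$ is closed, since $G$ is simply connected. Given
$\lambda_k\to0$, fact (B) provides homomorphisms $\phi_k$ and elements
$g_k\to e$ with $U(\lambda_k)\phi_k=\Ad(g_k)N|_{\f s}$.

Suppose that $\pi_0$ lifts. By (\ref{conv}) the vectors
$\pi_k(g_k)^{-1}v_k$ are almost invariant under $\exp N(\f s)$. By
Theorem 3 they are almost invariant uniformly on compact subsets of $I$.
Apply this to the convergent sequence $g_k^{-1}\exp(U(\lambda_k)X_k)g_k$.
We get $\pi_0(\exp_0X)v=v$ for every $v$.

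Conversely, assume (\ref{second}). Along a subsequence the ideals
$\f i_k=U(\lambda_k)^{-1}\f i$ converge to an ideal $\f i_0$ of $\f g_0$.
It contains $\f s$, because $\phi_k(\f s)\subset\f i_k$. Identify the spaces
$V/\f i_k$ with a fixed complement of $\f i_0$. The groups $G/I$ then form
a family whose limit has Lie algebra $\f g_0/\f i_0$ and is therefore
amenable. By (\ref{second}), $\pi_0$ descends to this limit and satisfies
its period condition. Corollary 1 and Lemma 2 complete the proof.
\end{pf}

\section{Groups for which the period condition is sufficient}

We first recall some facts about $Spin(n,1)$, see \cite{Kn}. Functions
which are bi-invariant under the maximal compact subgroup are functions of
the hyperbolic distance $r$. The tempered spherical functions are
$O((1+r)e^{-(n-1)r/2})$. The other positive definite ones are
$$\varphi_\Delta(r)\asymp e^{-\Delta r},\qquad 0\le\Delta<(n-1)/2 .$$
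They are positive, decrease with $\Delta$, and dominate the tempered ones.
For $\Delta>0$ they define the complementary series ${\cal C}_\Delta$. For
$n=2,3$, that is for $SL(2,\R)$ and $SL(2,\C)$, these and the trivial
representation are the only non-tempered irreducible representations.

A bi-invariant positive definite function is an integral of spherical
functions against a finite positive measure. If the support of this measure
contains some $\varphi_\Delta$, the estimates above show that
\begin{equation}\label{rate}
\varphi(r)=e^{-\Delta_*r+o(r)},\qquad
\Delta_*=\text{the least $\Delta$ in the support}.
\end{equation}
Hence a representation with a bi-invariant coefficient
$\varphi\asymp e^{-\Delta r}$, $0<\Delta<(n-1)/2$, weakly contains
${\cal C}_\Delta$. This gives the following known fact (cf. \cite{SV}).

\begin{lemma}
For $n=2,3$, every irreducible representation of $Spin(n,1)$ is weakly
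contained in the restriction of a representation of $Spin(n+1,1)$.
\end{lemma}
\begin{pf}
Restrict the regular representation, the trivial representation, or the
complementary series with the same $\Delta$.
\end{pf}

\begin{theorem}
For a simply connected Lie group $G$ the following are equivalent.

(i) For every contraction of $G$, every irreducible representation of $G_0$
satisfying the period condition lifts.

(ii) The same holds for \.In\"on\"u--Wigner contractions and
one-dimensional representations.

(iii) For every subalgebra $\f s\simeq\slr$ of $\f g$, the subspace
$[\f s,\f g]$ is an ideal.

\noindent For semisimple $G$ this means that all non-compact simple factors
of $\f g$ are $\slr$ or $\slc$.
\end{theorem}
\begin{pf}
Clearly (i) implies (ii). Suppose that (iii) fails for $\f s$. Then the
ideal generated by $\f s$ contains some $X\ne0$ commuting with $\f s$.
Contract with $\f h=\f s$ and $X\in\f q$. Take $\xi\in\f g^*$ vanishing on
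$[\f s,\f g]$, with $\xi(X)=1$. The character $(h,y)\mapsto e^{i\xi(y)}$ of
$G_0$ satisfies the period condition by Theorem 2(a), and it violates
(\ref{second}) for $X_k=X$. So (ii) implies (iii).

Condition (iii) passes to subalgebras $\f a$, since
$[\f s,\f a]=\f a\cap[\f s,\f g]$. For a simple algebra it says that every
copy of $\slr$ has zero centralizer. This fails in real rank at least two,
where the kernel of a restricted root centralizes a corresponding $\slr$.
It also fails for the rank one algebras other than $\slr$ and $\slc$, since
they contain $\f{so}(2,1)\oplus\f{so}(2)$ or $\f u(1,1)$. In a sum of
compact algebras and copies of $\slr$ and $\slc$, the space $[\f s,\f g]$ is
a sum of simple factors. This proves the last statement.

It remains to derive (i) from (iii).

\smallskip\noindent{\it Step 1: the structure of $\f g_0$.}
Let $\f l\subset\f g_0$ be semisimple without compact factors, and take
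$\phi_k$ from (B). Then $V=\f i_k\oplus\f z_k$, where
$\f i_k=\mu_k(\phi_k\f l,V)$ and $\f z_k$ is the centralizer of
$\phi_k\f l$. By (iii), $\f i_k$ is an ideal, since $\f l$ is spanned by
copies of $\slr$. The two subspaces are the image and the kernel of the
Casimir operator of $\phi_k\f l$. These operators converge and have
eigenvalues in a fixed finite set. So $\f i_k\to[\f l,\f g_0]$, and
$\f z_k$ converges to the centralizer of $\f l$. In particular $\f g_0$
satisfies (iii).

\smallskip\noindent{\it Step 2: the structure of $\pi_0$.}
Let $\f r$ be the radical of $\f g_0$, and let $\f l_j$ be the non-compact
simple factors of a Levi subalgebra. Each
$\f n_j=[\f l_j,\f r]=\f r\cap[\f l_j,\f g_0]$ is an ideal. Let $J$ be the
set of $j$ for which $\pi_0$ is trivial on $\exp\f n_j$. For $j\notin J$
this normal subgroup has no non-zero fixed vectors.

Put $\f l=\bigoplus_{j\in J}\f l_j$, let $\f z$ be its centralizer, and let
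$Z$ be the simply connected group of $\f z$. The quotient of $\f g_0$ by
$\sum_{j\in J}\f n_j$ is the direct sum $\f l\oplus\f z$. Connected
semisimple groups are of type I, so
$$\pi_0=\Bigl(\bigotimes_{j\in J}\sigma_j\circ\pr_j\Bigr)
\otimes(\rho\circ\pr_{\f z}),$$
where $\pr_j,\pr_{\f z}$ are the projections onto the summands and
$\sigma_j,\rho$ are irreducible.

We claim that $\rho$ is tempered. Let $\f r'$ be the radical of $\f z$. For
$j\notin J$ put $\f n_j'=[\f l_j,\f r']=\pr_{\f z}\f n_j$. Then $\rho$ has
no non-zero vectors fixed by $\exp\f n_j'$. These ideals lie in the
nilpotent ideal $\f u=[\f z,\f r']$. The group $Z'=[Z,Z]$ acts on $\f z$,
with central kernel, through the identity component of an algebraic group.
By Kirillov's description of the dual of $\exp\f u$, fact (C) applies to
$\rho|_{Z'}$. The stabilizers are $Z'_\xi\exp\f u$, $\xi\in\f u^*$, and
almost every $\xi$ is non-zero on each $\f n_j'$, $j\notin J$.

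The group $Z'_\xi$ has finitely many components modulo the centre of $Z'$.
If it is not amenable, its Lie algebra contains some $\f s\simeq\slr$. The
ideal $[\f s,\f z]$ contains some $\f l_j$, $j\notin J$, and hence
$\f n_j'$. But $\xi$ vanishes on $[\f s,\f u]=\f r'\cap[\f s,\f z]$. So
almost all stabilizers are amenable, and the claim follows.

\smallskip\noindent{\it Step 3: the factors are attainable.}
Let $\pi_0$ satisfy the period condition. By Lemma 2 it suffices to attain
each tensor factor, and we may pass to subsequences.

Since $G$ is simply connected, it is the semidirect product of the simply
connected groups of $\f i_k$ and $\f z_k$. Identify $\f z_k$ with $\f z$ by
linear maps converging to the identity. The groups $Z_k$ of $\f z_k$ form a
family with limit $Z$, and the projections $G_k\to Z_k$ converge to
$\pr_{\f z}$. A limit period of $Z_k$ is a limit period of $G_k$ lying in
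$\f z$, so $\rho$ satisfies the period condition. By Theorem 1,
$\rho\circ\pr_{\f z}$ is attainable.

For $j\in J$ choose a simple quotient $p_k:(V,\mu_k)\to\f f$ which is
non-zero on $\phi_k\f l_j$, taking $\f f=\slr$ if possible. We can arrange
that $p_k\phi_k|_{\f l_j}$ is a fixed map $\iota$, either the identity or
the inclusion $\slr\subset\slc$.

The eigenvalues of $\ad p_k(X)$ are among those of $\mu_k(X,\cdot)$, so
$\operatorname{tr}(p_k(X)^2)$ is bounded for bounded $X$. By polarization,
$\operatorname{tr}(p_k(X)Y)$ is bounded for each $Y\in\iota(\f l_j)$. Thus
the $p_k$ are bounded, and we may assume $p_k\to p_0$. The image of the
homomorphism $p_0$ contains $\iota(\f l_j)$. It is therefore simple, because
$\slr$ is maximal in $\slc$. It follows that $p_0=\iota\circ\pr_j$.

If $\iota$ is the identity, $\sigma_j\circ\pr_j$ is therefore attainable.
Otherwise, by the choice of $\f f$, the algebra $\phi_k\f l_j$ lies in the
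sum of the complex factors of a Levi subalgebra. Then
$2\pi(E_+-E_-)\in\f l_j$ is a limit period, so $\sigma_j$ descends to
$SL(2,\R)$. Lemma 5 shows that $\sigma_j\circ\pr_j$ is attainable in this
case too.
\end{pf}

\section{Contractions of the de Sitter groups}

Let $G$ be $Spin(4,1)$ or the universal cover of $SO_0(3,2)$. The
\.In\"on\"u--Wigner contraction with respect to $H=SL(2,\C)$ is the
Poincar\'e group $G_0=H\ltimes\R^{3,1}$. By Theorem 2(a) the period
condition is empty. We regard ${\cal C}_\Delta$, $0<\Delta<1$, as
representations of $G_0$ with zero momentum.

\begin{theorem}
For $G=Spin(4,1)$, every irreducible representation of the Poincar\'e group
lifts. For the universal cover of $SO_0(3,2)$, the irreducible
representations which do not lift are exactly the ${\cal C}_\Delta$ with
$0<\Delta<1/2$.
\end{theorem}
\begin{pf}
We follow Wigner's classification. Representations with time-like or
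non-zero light-like momenta are induced from amenable subgroups, so they
lift by Theorem 1.

A space-like momentum of length $m$ has little group $SL(2,\R)$. Denote by
$\pi(m,\tau)$ the representation induced from a representation $\tau$ of
this group. For irreducible $\tau$, Lemma 5 gives a representation $\sigma$
of $H$ with $\tau\prec\sigma|_{SL(2,\R)}$. By the Fourier transform,
$\Ind_H^{G_0}\sigma$ contains the direct integral over $m>0$ of
$\pi(m,\sigma|_{SL(2,\R)})$. The coefficients of these representations are
continuous in $m$, so each of them is weakly contained in the integral. By
Theorem 2(c), $\pi(m,\tau)$ lifts.

At zero momentum we use Theorem 2(b). Lemma 5 settles the case of
$Spin(4,1)$. In the other case only the ${\cal C}_\Delta$ remain, and $G$ is
the universal cover of $Sp(4,\R)$. Here $H$ acts on
$\C^2=\R^2\oplus i\R^2$ with the symplectic form $\operatorname{Re}\det$.
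The two planes are symplectically orthogonal, which gives a subgroup
$S_1\times S_2=SL(2,\R)^2$ of $Sp(4,\R)$. The boost
$a_r=\operatorname{diag}(e^{r/2},e^{-r/2})\in H$ lies in it, with both
components given by this same matrix.

The scalar lowest weight representation of $G$ with lowest energy $\Delta$
is unitary for $\Delta\ge1/2$ \cite{Ev}. Its lowest weight vector is fixed
by $SU(2)$ and is a lowest weight vector of weight $\Delta$ for the covers
of $S_1$ and $S_2$. So its coefficient at $a_r$ is
$(\cosh\frac r2)^{-2\Delta}\asymp e^{-\Delta r}$. Hence ${\cal C}_\Delta$
lifts for $1/2\le\Delta<1$.

For the converse we use an argument of Howe \cite{Hw}. Let $\pi$ be a
non-trivial irreducible representation of $G$. The cover of $S_1$
normalizes a Heisenberg subgroup whose centre is a unipotent subgroup of
$S_2$. This centre has no non-zero fixed vectors, by the Howe--Moore
theorem \cite{HM}. By the Stone--von Neumann theorem, the restriction of
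$\pi$ to the cover of $S_1$ has the form
$(\varpi\otimes\tau_+)\oplus(\overline\varpi\otimes\tau_-)$, where $\varpi$
is the oscillator representation.

The coefficients of $\varpi$ lie in $L^{4+\varepsilon}$ on a dense
subspace. So $\pi\otimes\overline\pi$, which descends to $Sp(4,\R)$, has
coefficients in $L^{2+\varepsilon}(S_1)$ on a dense subspace, for every
$\varepsilon>0$. By \cite{CHH} it is tempered on $S_1$, and likewise on
$S_2$. Decomposing it into tensor products of irreducible representations,
we see that it is tempered on $S_1\times S_2$.

In a tempered representation, coefficients of vectors which are finite
under a maximal compact subgroup are bounded by multiples of the
Harish-Chandra function \cite{CHH}. Apply this to $v\otimes\overline v$,
where $v$ is finite under the preimage of $U(2)$. We get
$$|\langle\pi(a_r)v,v\rangle|^2=O\bigl((1+r)^2e^{-r}\bigr).$$
If $v$ is also fixed by $SU(2)$, then by (\ref{rate}) no $\varphi_\Delta$
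with $\Delta<1/2$ occurs in this coefficient. By density,
$$|\langle\pi(a_r)v,v\rangle|\le\varphi_{1/2}(r)\|v\|^2$$
for all $SU(2)$-fixed $v$. This bounds the norm of the self-adjoint
operator obtained by averaging $\pi$ over $SU(2)\,a_r\,SU(2)$. So the bound
passes to direct sums and to weakly contained representations of $H$.

If ${\cal C}_\Delta$ lifts, then, being irreducible and non-trivial, it is
weakly contained in the sum of the restrictions of all such $\pi$. Thus
$\varphi_\Delta\le\varphi_{1/2}$, which means $\Delta\ge1/2$.
\end{pf}

\noindent{\bf Remark.} The endpoint $\Delta=1/2$ comes from Dirac's scalar
singleton. By (\ref{norm}), the theorem also shows that the full $C^*$-norm
is discontinuous in the flat limit of the anti-de Sitter group. So the
amenability assumption of \cite{LR} cannot be dropped for the full norm,
even for connected Lie groups.

\section{Conclusions}

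The lifting problem has been solved for all contractions with amenable
limit, and for tempered representations under all contractions. In both
cases the answer depends only on the limits of periods of one-parameter
subgroups. Theorem 5 gives the exact class of simply connected groups for
which this remains true for all representations and all contractions.

Outside this class we have complete answers for the representations of
Theorem 4 and for the Poincar\'e group, but we do not give an explicit
criterion for every non-tempered representation. By Theorem 2(b), such a
criterion would have to determine which representations of an arbitrary
connected subgroup occur weakly in restrictions of unitary representations
of $G$.

\end{document}
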